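\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}

\begin{document}

\title{Conditional distributions of max-infinitely divisible processes:
a proof by separating thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the theorem of Dombry and Eyi-Minko on the
{\it regular conditional distribution} of a continuous max-infinitely divisible
process observed at finitely many sites. The theorem is obtained in full, under its
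original assumption. At each site, we insert a rational {\it threshold} between the
largest and the second largest value of the underlying Poisson functions. The
{\it extremal functions} and the {\it sub-extremal functions} then occupy disjoint
deterministic sets, and their joint law can be read from the definition of a Poisson
measure. This takes the place of the Palm calculus, the symmetrization and the
measurability lemmas of the original proof.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

Max-stable and max-infinitely divisible (max-i.d.) processes are standard models for
spatial extremes. To predict such a process $\eta$ from data, one needs its
conditional law given $\eta(t_1),\ldots,\eta(t_k)$. Wang and Stoev \cite{WS11} found
this law for max-linear models and introduced the notion of {\it hitting scenario}.
The general solution is due to Dombry and Eyi-Minko \cite{DEM13}. They write $\eta$
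as the maximum of a Poisson family of functions and condition the family itself: a
random partition tells which observations come from a common function, one function
is drawn independently for each block, and the remaining functions form a Poisson
family lying below the observations. Conditional simulation \cite{DEMR13} and exact
simulation \cite{DEO16,B23} are built on this decomposition.

The proof in \cite{DEM13}, whose arXiv numbering we use, has the following steps. The
extremal point measure is characterized among the sub-measures of the Poisson measure
(Lemma~1). Measurability is established through an enumeration of the atoms (Lemmas~3
and~4). The multivariate Slivnyak--Mecke formula gives the joint law of the extremal
and sub-extremal point measures (Theorem~2). From this law, ties are excluded by an
integral computation (Proposition~2), and the extremal functions are labeled by
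counting permutations (Proposition~3). A disintegration of the exponent measure
concludes.

Two other approaches are related. The conditional Poisson property of the
sub-extremal functions is a case of the Markov property of stopping sets; see Last,
Peccati and Yogeshwaran \cite{LPY23}, Last and Molchanov \cite{LM25,LM26} and Khezeli
\cite{K26}. These works also rest on the multivariate Mecke formula. For mixed moving
maxima, Oesting and Schlather \cite{OS14} avoid Palm theory. They condition on small
dyadic intervals around the observations, count the Poisson points in deterministic
``blurred'' sets indexed by subsets of the sites, and pass to the limit by martingale
convergence and error estimates.

We too count points in deterministic sets, but these sets need not shrink. The reason
is that, at each site, there is a {\it gap} between the maximum and all the other
values. Any threshold in this gap separates them exactly, and countably many
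thresholds serve for all configurations. So it is enough to work with fixed
thresholds, much as one proves the strong Markov property at a stopping time with
countably many values. For fixed thresholds, the whole computation is the identity
$\bbP[N=1]=\lambda\,\bbP[N=0]$ for a Poisson variable $N$ of mean $\lambda$. The
extremal functions come out already labeled, and measurable. This one argument does
the work that Lemmas~1, 3 and~4, the Slivnyak--Mecke formula, Theorem~2 and
Proposition~3 do in \cite{DEM13}. Ties are excluded by a geometric series. The final
disintegration, which the form of the result dictates, follows \cite{DEM13}.

Section~\ref{sec:ext} describes the joint law of the extremal and sub-extremal
functions, and Section~\ref{sec:main} states the theorems of Dombry and Eyi-Minko.
Section~\ref{sec:ex} illustrates the thresholds on two sites. The proofs are in
Section~\ref{sec:proofs}, and the appendix recalls why the kernels that appear in the
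statements exist.

\subsection{Preliminaries on max-i.d. processes}

We keep the setting of \cite{DEM13}. Let $T$ be a compact metric space and $\bbC_0$
the set of continuous functions $T\to[0,\infty)$ other than $0$, with the sup norm.
Let $M_p$ be the set of point measures on $\bbC_0$ that give finite mass to
$\{\|f\|>\varepsilon\}$ for every $\varepsilon>0$, with the $\sigma$-algebra generated
by the counts $M\mapsto M(F)$, $F$ Borel. Atoms are always counted with multiplicity.
For $M\in M_p$, we write $\max(M)(t)$ for the largest value at $t$ of an atom of $M$,
and we put $\max(0)=0$.

Let $\mu$ be a Borel measure on $\bbC_0$ with $\mu(\{\|f\|>\varepsilon\})<\infty$ for
every $\varepsilon>0$. Let $\Phi$ be a Poisson measure with intensity $\mu$, let $\Pi$
be its law on $M_p$, and set
\[
\eta=\max(\Phi).
\]
By Gin\'e, Hahn and Vatan \cite[Theorem 2.4]{GHV90}, a sample continuous max-i.d.
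process has such a representation in law if its vertex function
$h(t)=\operatorname{ess\,inf}\eta(t)$ is zero. The case of a continuous $h$ reduces to
this one by passing to $e^\eta-e^h$. The representation only explains the scope of the
results. All we use about $\Phi$ is contained in the definition of a Poisson measure:
\begin{itemize}
\item[(P1)] the restrictions of $\Phi$ to disjoint Borel sets are independent;
\item[(P2)] $\Phi(F)$ is Poisson with mean $\mu(F)$. In particular
$\bbP[\Phi(F)=0]=e^{-\mu(F)}$ and, if $\mu(F)<\infty$,
\[
\bbP[\Phi(F)=1]=\mu(F)\,\bbP[\Phi(F)=0].
\]
\end{itemize}

Fix distinct sites $\bt=(t_1,\ldots,t_k)$ and put $K=\{t_1,\ldots,t_k\}$. We write
$f(\bt)=(f(t_1),\ldots,f(t_k))$. For $L\subset K$, the subvectors $\bt_L$ and $\by_L$
retain the indices $i$ with $t_i\in L$, and $L^c=K\setminus L$. Inequalities between
vectors hold in every coordinate, and $\not<$ is the negation of $<$. For
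$\by\in(0,\infty)^k$, let
\[
H(\by)=\{f\in\bbC_0;\ f(\bt)\not<\by\},\qquad \bar\mu_\bt(\by)=\mu(H(\by))<\infty,
\]
\[
C_\bt^-(\by)=\{M\in M_p;\ M(H(\by))=0\}=\{M\in M_p;\ \max(M)(\bt)<\by\}.
\]
The last equality, written for a single site $t$, shows that $M\mapsto\max(M)(t)$ is
measurable.

\section{Extremal functions and their distribution}\label{sec:ext}

\subsection{Extremal functions and hitting scenario}

The assumption of \cite{DEM13} is the following.
\begin{itemize}
\item[({\bf A})] For every $t\in K$, the function
$\bar\mu_t(x)=\mu(\{f(t)\geq x\})$ is continuous on $(0,\infty)$ and
$\bar\mu_t(0^+)=\infty$.
\end{itemize}
Let $\Omega_K$ be the set of outcomes such that, for every $t\in K$, the value
$\eta(t)$ is positive and is attained by exactly one atom of $\Phi$.

\begin{proposition}\label{prop:ties}
Under {\rm({\bf A})}, $\bbP(\Omega_K)=1$.
\end{proposition}

Let $\cP_K$ denote the set of partitions $\tau=(\tau_1,\ldots,\tau_\ell)$ of $K$, the
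$\ell=\ell(\tau)$ blocks being listed in the order of their first sites.

\begin{definition}[\cite{DEM13}]
On $\Omega_K$, put two sites of $K$ in the same block when the same atom attains the
maximum at both. The resulting partition $\Theta\in\cP_K$ is the hitting scenario. The
atom $\varphi_j^+$ that attains the maximum on the $j$-th block is the $j$-th extremal
function. The other atoms, namely those with $f(\bt)<\eta(\bt)$, form the sub-extremal
point measure $\Phi_K^-$.
\end{definition}

We abbreviate $X=(\varphi_1^+,\ldots,\varphi_{\ell(\Theta)}^+,\Phi_K^-)$, and we regard
$\{\Theta=\tau\}$ as a subset of $\Omega_K$.

\subsection{The joint distribution}

On $\{\Theta=\tau\}$, the variable $X$ takes its values in the set $D_\tau$ of those
$(f_1,\ldots,f_\ell,M)\in\bbC_0^\ell\times M_p$ for which
\begin{equation}\label{eq:D}
\max(M)(t_i)\vee\bigvee_{j'\neq j}f_{j'}(t_i)\ <\ f_j(t_i)
\qquad\text{for all $j$ and all $t_i\in\tau_j$.}
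\end{equation}
On this set, its law is a product measure. The identity below is equivalent to
\cite[Proposition~3]{DEM13}; our contribution is its proof.

\begin{proposition}\label{prop:joint}
For $\tau\in\cP_K$ and measurable $S\subset D_\tau$, the set
$\{\Theta=\tau,\ X\in S\}$ is an event, and
\begin{equation}\label{eq:joint}
\bbP[\Theta=\tau,\ X\in S]=(\mu^{\otimes\ell}\otimes\Pi)(S).
\end{equation}
\end{proposition}

\section{Regular conditional distributions}\label{sec:main}

For $\bs\in T^l$, let $\mu_\bs$ be the image of $\mu$ under $f\mapsto f(\bs)$,
restricted to $[0,\infty)^l\setminus\{0\}$. Let $P_\bs(\bx,df)$ be the conditional law
of $f$ under $\mu$ given $f(\bs)=\bx$, that is, a probability kernel such that
\begin{equation}\label{eq:dis}
\int g(f(\bs),f)\,\mu(df)=\iint g(\bx,f)\,P_\bs(\bx,df)\,\mu_\bs(d\bx)
\end{equation}
for every measurable $g\geq0$ with $g(0,\cdot)=0$ (see Appendix~\ref{app}). For
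non-empty $L\subset K$ and $\by\in(0,\infty)^k$, we keep the part of
$P_{\bt_L}(\by_L,\cdot)$ that stays below $\by$ at the other sites:
\[
\tilde P_L(\by,df)=1_{\{f(\bt_{L^c})<\by_{L^c}\}}\,P_{\bt_L}(\by_L,df),
\qquad p_L(\by)=\tilde P_L(\by,\bbC_0).
\]
The indicator equals $1$ when $L=K$.

The three statements below are Theorems~3, 4 and~5 of \cite{DEM13}. The first one gives
the law $\nu_\bt$ of the observations $\eta(\bt)$.

\begin{theorem}[Dombry and Eyi-Minko]\label{th:law}
Assume {\rm({\bf A})} and set $\nu_\bt^\tau=\bbP[\eta(\bt)\in\cdot\,,\ \Theta=\tau]$.
Then $\nu_\bt=\sum_{\tau\in\cP_K}\nu_\bt^\tau$. These measures are carried by
$(0,\infty)^k$, where
\begin{equation}\label{eq:nu}
\nu_\bt^\tau(d\by)=\exp[-\bar\mu_\bt(\by)]\ \prod_{j=1}^\ell p_{\tau_j}(\by)\
\bigotimes_{j=1}^\ell\mu_{\bt_{\tau_j}}(d\by_{\tau_j}).
\end{equation}
\end{theorem}

The main result gives the conditional law of the whole point measure.

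\begin{theorem}[Dombry and Eyi-Minko]\label{th:main}
Under {\rm({\bf A})}, the following are regular conditional distributions.
\begin{enumerate}
\item For $\Theta$, given $\eta(\bt)=\by$:
\[
\pi_\bt(\by,\tau)=\frac{d\nu_\bt^\tau}{d\nu_\bt}(\by).
\]
\item For $(\varphi_1^+,\ldots,\varphi_\ell^+)$, given $\eta(\bt)=\by$ and
$\Theta=\tau$:
\[
Q_\bt(\by,\tau,df_1\cdots df_\ell)
=\bigotimes_{j=1}^\ell\frac{\tilde P_{\tau_j}(\by,df_j)}{p_{\tau_j}(\by)}.
\]
The denominators are positive $\nu_\bt(d\by)\pi_\bt(\by,d\tau)$-a.e.
\item For $\Phi_K^-$, given $\eta(\bt)=\by$, $\Theta=\tau$ and
$(\varphi_1^+,\ldots,\varphi_\ell^+)=(f_1,\ldots,f_\ell)$:
\[
R_\bt(\by,G)=\frac{\Pi(G\cap C_\bt^-(\by))}{\Pi(C_\bt^-(\by))}.
\]
This depends on $\by$ alone, and is the law of a Poisson measure with intensity
$1_{\{f(\bt)<\by\}}\mu(df)$.
\end{enumerate}
\end{theorem}

Taking the maximum of the atoms yields the conditional law of the process.

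\begin{theorem}[Dombry and Eyi-Minko]\label{th:eta}
Assume {\rm({\bf A})}. For $\nu_\bt$-a.e. $\by$ and all $l\geq1$, $\bs\in T^l$,
$\bz\in[0,\infty)^l$,
\begin{align*}
\bbP[\eta(\bs)<\bz\mid\eta(\bt)=\by]
={}&\exp[-\mu(\{f(\bs)\not<\bz,\ f(\bt)<\by\})]\\
&\times\sum_{\tau\in\cP_K}\pi_\bt(\by,\tau)\prod_{j=1}^{\ell(\tau)}
\frac{\tilde P_{\tau_j}(\by,\{f(\bs)<\bz\})}{p_{\tau_j}(\by)},
\end{align*}
where the terms with $\pi_\bt(\by,\tau)=0$ are omitted.
\end{theorem}

\section{Example: two conditioning points}\label{sec:ex}

Let $k=2$ and plot each atom $f$ at the point $(f(t_1),f(t_2))$. A pair of positive
thresholds $(a_1,a_2)$ cuts the quadrant into four cells. The scenario
$(\{t_1,t_2\})$ occurs if and only if, for some rational pair, the north-east cell
holds one atom and the north-west and south-east cells are empty. The scenario
$(\{t_1\},\{t_2\})$ occurs if and only if, for some rational pair, the north-west and
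south-east cells hold one atom each and the north-east cell is empty. In both cases
the isolated atoms are the extremal functions, and $\Phi_K^-$ is the content of the
south-west cell. For a fixed pair, the contents of the four cells are independent.
This is the source of the product form in \eqref{eq:joint}.

Many pairs fit the same configuration. This does no harm, because two measures that
agree on the subsets of each member of a countable cover are equal.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Propositions \ref{prop:ties} and \ref{prop:joint}}

\paragraph{Proof of Proposition \ref{prop:ties}:}
We adapt the classical argument that a Poisson process with diffuse intensity has no
double points. Fix $t\in K$ and $\delta>0$. By ({\bf A}), there are levels
$\infty=x_0>x_1>x_2>\cdots>0$ with $\bar\mu_t(x_n)=n\delta$. The counts
$\Phi(\{x_n\leq f(t)<x_{n-1}\})$, $n\geq1$, are independent and Poisson with mean
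$\delta$. With probability
\[
\sum_{n\geq1}e^{-(n-1)\delta}\,\delta e^{-\delta}=\frac{\delta}{e^\delta-1},
\]
there is a first non-zero count and it equals $1$. In that case $\eta(t)$ is positive
and is attained by exactly one atom. Let $\delta\to0$.
\qed

\paragraph{Proof of Proposition \ref{prop:joint}:}
For a vector $\ba=(a_1,\ldots,a_k)$ of positive rationals, let
\[
A_j=\{f\in\bbC_0;\ f(\bt_{\tau_j})\geq\ba_{\tau_j},\
f(\bt_{\tau_j^c})<\ba_{\tau_j^c}\},
\qquad B_\ba=A_1\times\cdots\times A_\ell\times C_\bt^-(\ba).
\]
The $A_j$ are disjoint subsets of $H=H(\ba)$, which has finite measure. A point
$(f_1,\ldots,f_\ell,M)$ lies in the box $B_\ba$ if and only if
\begin{equation}\label{eq:B}
\max(M)(t_i)\vee\bigvee_{j'\neq j}f_{j'}(t_i)\ <\ a_i\ \leq\ f_j(t_i)
\qquad\text{for all $j$ and all $t_i\in\tau_j$.}
\end{equation}
Comparing with \eqref{eq:D}, we see that $D_\tau=\bigcup_\ba B_\ba$. By countable
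additivity, it suffices to prove both assertions for $S$ inside a single box $B_\ba$.
By the $\pi$-$\lambda$ theorem, we may then take
$S=F_1\times\cdots\times F_\ell\times G$ with $F_j\subset A_j$ and
$G\subset C_\bt^-(\ba)$ measurable.

Consider the event
$E=\{\Phi(H\setminus\bigcup_jF_j)=0,\ \Phi|_{H^c}\in G\}$. Since the elements of $G$
have no atom in $H$,
\begin{align*}
\{\Phi(F_1)=\cdots=\Phi(F_\ell)=0\}\cap E&=\{\Phi\in G\},\\
\{\Phi(F_1)=\cdots=\Phi(F_\ell)=1\}\cap E&=\{\Theta=\tau,\ X\in S\}.
\end{align*}
Indeed, both sides of the second line say that
$\Phi=\delta_{f_1}+\cdots+\delta_{f_\ell}+M$ for some $(f_1,\ldots,f_\ell,M)\in S$: in
such a sum, \eqref{eq:B} makes $f_j$ the only atom attaining the maximum at each site
of $\tau_j$, and this maximum is positive. In particular
$\{\Theta=\tau,\ X\in S\}$ is an event. By (P1), the counts
$\Phi(F_1),\ldots,\Phi(F_\ell)$ and the event $E$ are independent. By (P2), going from
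the first line to the second therefore multiplies the probability by
$\mu(F_1)\cdots\mu(F_\ell)$. That is,
\[
\bbP[\Theta=\tau,\ X\in S]=\mu(F_1)\cdots\mu(F_\ell)\,\Pi(G),
\]
which is \eqref{eq:joint}.
\qed

\subsection{Proof of Theorems \ref{th:law}, \ref{th:main} and \ref{th:eta}}

\paragraph{Proof of Theorems \ref{th:law} and \ref{th:main}:}
To $(f_1,\ldots,f_\ell)$ attach the vector $\by$ defined by
$\by_{\tau_j}=f_j(\bt_{\tau_j})$ for all $j$. On $\{\Theta=\tau\}$, the vector attached
to the extremal functions is $\eta(\bt)$. In terms of $\by$, condition \eqref{eq:D}
reads
\[
\by>0,\qquad f_j(\bt_{\tau_j^c})<\by_{\tau_j^c}\ \text{ for all } j,
\qquad M\in C_\bt^-(\by).
\]
For fixed $\by$, these are separate conditions on $f_1,\ldots,f_\ell$ and $M$. Apply
\eqref{eq:dis} with $\bs=\bt_{\tau_j}$ to the $j$-th factor $\mu$ in \eqref{eq:joint};
the condition $\by>0$ makes the integrand vanish at $\by_{\tau_j}=0$, as required. By
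Tonelli's theorem, for all measurable $C\subset(0,\infty)^k$, $F_j\subset\bbC_0$ and
$G\subset M_p$,
\begin{equation}\label{eq:all}
\begin{split}
&\bbP[\eta(\bt)\in C,\ \Theta=\tau,\ X\in F_1\times\cdots\times F_\ell\times G]\\
&\qquad=\int_C\Pi(G\cap C_\bt^-(\by))\ \prod_{j=1}^\ell\tilde P_{\tau_j}(\by,F_j)\
\bigotimes_{j=1}^\ell\mu_{\bt_{\tau_j}}(d\by_{\tau_j}).
\end{split}
\end{equation}
Since $\Pi(C_\bt^-(\by))=\exp[-\bar\mu_\bt(\by)]>0$, the choice $F_j=\bbC_0$, $G=M_p$
gives \eqref{eq:nu}. With Proposition~\ref{prop:ties}, this proves
Theorem~\ref{th:law}.

The set of $\by$ where some $p_{\tau_j}(\by)$ vanishes contributes nothing to
\eqref{eq:all} and is $\nu_\bt^\tau$-null; there we let $Q_\bt(\by,\tau,\cdot)$ be any
fixed probability. Elsewhere, divide each of the $\ell+1$ factors of the integrand by
its total mass. By \eqref{eq:nu}, these masses turn the integrating measure into
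$\nu_\bt^\tau(d\by)=\pi_\bt(\by,\tau)\nu_\bt(d\by)$. So \eqref{eq:all} equals
\[
\int_C R_\bt(\by,G)\,Q_\bt(\by,\tau,F_1\times\cdots\times F_\ell)\,
\pi_\bt(\by,\tau)\,\nu_\bt(d\by).
\]
Rectangles determine the law of $(\eta(\bt),\Theta,X)$, hence $\pi_\bt$, $Q_\bt$ and
$R_\bt$ are the successive conditional distributions. Finally, $R_\bt(\by,\cdot)$ is
the law of $\Phi$ given $\Phi(H(\by))=0$. By (P1), this is the law of the restriction
of $\Phi$ to $H(\by)^c=\{f(\bt)<\by\}$, which is Poisson with the stated intensity.
\qed

\paragraph{Proof of Theorem \ref{th:eta}:}
We have $\eta(\bs)<\bz$ if and only if $\varphi_j^+(\bs)<\bz$ for every $j$ and
$\Phi_K^-$ has no atom in $\{f(\bs)\not<\bz\}$. By Theorem~\ref{th:main}, given
$\eta(\bt)=\by$ and $\Theta=\tau$, these $\ell+1$ events are independent. The first
$\ell$ have probabilities $\tilde P_{\tau_j}(\by,\{f(\bs)<\bz\})/p_{\tau_j}(\by)$, and
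the last has probability $\exp[-\mu(\{f(\bs)\not<\bz,\ f(\bt)<\by\})]$. Multiply them
and average over $\tau$ with the weights $\pi_\bt(\by,\tau)$.
\qed

\appendix
\section{Auxiliary result: existence of the kernels $P_\bs$}\label{app}

We use the standard fact that a random element of a Borel subset of a Polish space has
a regular conditional distribution given any other random element, and that
expectations of non-negative functions of the pair can be computed by integrating
against it \cite[Theorems 6.3 and 6.4]{Ka02}.

If $\mu_\bs=0$, any kernel satisfies \eqref{eq:dis}. Otherwise, as $\mu_\bs$ is
$\sigma$-finite, there is a measurable function $w$ with $0<w<\infty$ on
$[0,\infty)^l\setminus\{0\}$, $w(0)=0$ and $\int w\,d\mu_\bs=1$. Then
$w(f(\bs))\mu(df)$ is a probability on $\bbC_0$, under which $f(\bs)$ has law
$w\mu_\bs$. Let $P_\bs$ be a regular conditional distribution of $f$ given $f(\bs)$
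under this probability. Computing the expectation of $g(f(\bs),f)/w(f(\bs))$ gives
\eqref{eq:dis}.

\begin{thebibliography}{99}

\bibitem{B23}
F.~Br\"uck.
Exact simulation of continuous max-id processes with applications to exchangeable
max-id sequences.
{\em J. Multivariate Anal.}, 193, 2023. arXiv:2107.04630.

\bibitem{DEO16}
C.~Dombry, S.~Engelke and M.~Oesting.
Exact simulation of max-stable processes.
{\em Biometrika}, 103:303--317, 2016.

\bibitem{DEM13}
C.~Dombry and F.~Eyi-Minko.
Regular conditional distributions of max infinitely divisible processes.
arXiv:1109.6492. Published as: Regular conditional distributions of continuous
max-infinitely divisible random fields.
{\em Electron. J. Probab.}, 18(7):1--21, 2013.

\bibitem{DEMR13}
C.~Dombry, F.~Eyi-Minko and M.~Ribatet.
Conditional simulation of max-stable processes.
{\em Biometrika}, 100:111--124, 2013.

\bibitem{GHV90}
E.~Gin\'e, M.~G. Hahn and P.~Vatan.
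Max-infinitely divisible and max-stable sample continuous processes.
{\em Probab. Theory Related Fields}, 87:139--165, 1990.

\bibitem{Ka02}
O.~Kallenberg.
{\em Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{K26}
A.~Khezeli.
On stopping sets and continuous-time decision trees.
arXiv:2610.22011, 2026.

\bibitem{LM25}
G.~Last and I.~Molchanov.
Poisson hulls.
{\em Bernoulli}, 31, 2025. arXiv:2212.02150.

\bibitem{LM26}
G.~Last and I.~Molchanov.
Efron type identities for stopping sets and Poisson hulls.
arXiv:2608.06038, 2026.

\bibitem{LPY23}
G.~Last, G.~Peccati and D.~Yogeshwaran.
Phase transitions and noise sensitivity on the Poisson space via stopping sets and
decision trees.
{\em Random Structures Algorithms}, 63, 2023.

\bibitem{OS14}
M.~Oesting and M.~Schlather.
Conditional sampling for max-stable processes with a mixed moving maxima
representation.
{\em Extremes}, 17:157--192, 2014. arXiv:1202.5023.

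\bibitem{WS11}
Y.~Wang and S.~A. Stoev.
Conditional sampling for spectrally discrete max-stable random fields.
{\em Adv. in Appl. Probab.}, 43:461--483, 2011.

\end{thebibliography}

\end{document}
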